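\documentclass[pra,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\edge}{\mathrm{edge}}

\begin{document}

\title{Exact low-temperature laws and edge energy for inclined Casimir plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-temperature Casimir free energy of a semi-infinite plate
inclined by an angle $\varphi$ above an infinite plate. We treat Dirichlet and
Neumann scalars in $D\ge4$ spacetime dimensions and the electromagnetic field
in $D=4$, without expanding in reflections or in diffraction. For Dirichlet
plates, the known $T^{D-1}$ force is followed by a term
$T^{D-2+2\pi/(\pi-\varphi)}$, whose coefficient we find in closed form. For
Neumann plates and perfect conductors, the thermal force behaves as
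$T^{D-2}/\ln^2T$, with a leading coefficient independent of $\varphi$. For
parallel plates, we solve the edge problem at all temperatures. This gives the
zero-temperature edge energy in closed form in $D=4$. It also gives the exact
thermal edge forces, which scale as $T^D\ln T$ in the Dirichlet case and as
$T^{D-1}\ln T$ in the Neumann and electromagnetic cases.
\end{abstract}

\maketitle

\section{Introduction}

The thermal correction to the Casimir force \cite{Casimir} between ideal
parallel plates is of order $T^4$. It can be much larger in open geometries,
where modes of arbitrarily long wavelength take part in the interaction. This
was anticipated by Scardicchio and Jaffe \cite{SJ} and demonstrated for
perpendicular plates by Klingm\"uller and Gies \cite{KG}.

Weber and Gies \cite{WG} studied a semi-infinite plate whose edge lies at a
distance $a$ from an infinite plate, at an inclination $0<\varphi\le\pi/2$.
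For a Dirichlet scalar in $D$ dimensions, they derived a thermal force
$\sim T^{D-1}$ and a torque $\sim T^{D-2}$, the latter with a numerically
determined coefficient. For a semi-infinite plate parallel to an infinite one
(the 1si configuration of \cite{GK}), their worldline data for the edge force
were described by a power close to $T^{D-0.3}$. They left open whether this
power is asymptotic, and whether Neumann or electromagnetic boundary
conditions change the exponents.

Later work has approached these questions through expansions. Kabat, Karabali
and Nair developed a perturbation series in the diffractive part of a boundary
operator \cite{KKN,KN}. With it, Kabat and Karabali \cite{KK} found Dirichlet
corrections of the form $T^4\ln T$ for the 1si configuration and $T^6$ for
perpendicular plates, with coefficients computed order by order. In scattering
theory, the zero-temperature energy was obtained numerically \cite{Graham} and
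analytically through two reflections \cite{Sharp}. Keeping one reflection,
Maghrebi and Graham \cite{MG} found a $T^3\ln T$ term for each scalar
polarization and an electromagnetic thermal force starting at $T^4$. The
electromagnetic edge energy has been estimated by numerical extrapolation
\cite{Graham,Blose}; see \cite{Review} for a review.

Neither expansion has a small parameter. In this article we avoid both and
obtain the low-temperature laws exactly, for every angle and for all three
boundary conditions. The main physical result is that the electromagnetic
thermal force is of order $T^2/\ln^2T$ and not $T^4$.

Our tools are classical. For inclined plates, we cut the domain along a curve
and keep the field on the cut, as in \cite{BFK,KKN}. We choose the cut so that
the zero-frequency problem can be inverted by a conformal map. For the 1si
configuration, we use the Wiener--Hopf factorization familiar from open-ended
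waveguides \cite{Noble}. The resulting edge term is a version of the constant
in the Szeg\H{o}--Kac--Akhiezer formula \cite{Kac}. We derive it directly,
since our symbols do not tend to one at infinity.

Section~\ref{sec:form} sets up the formalism. Section~\ref{sec:zero} contains
the exact representations and the edge energy at zero temperature.
Section~\ref{sec:T} treats finite temperature, and Sect.~\ref{sec:concl}
concludes. Three calculations are deferred to appendices.

\subsection{Summary of results in $D=4$}

We set $\hbar=c=k_B=1$. The interaction free energy per edge length is
$\E(T)=\E(0)+\Delta\E(T)$, and the thermal force per edge length is
$\Delta F=-\partial_a\Delta\E$. The labels D, N and EM stand for Dirichlet,
Neumann and perfectly conducting plates. Error terms refer to $T\to0$ at fixed
$a$ and $\varphi$, and $O(T^{q-})$ means $O(T^{q-\varepsilon})$ for every
$\varepsilon>0$. Euler's constant is $\gamma$.

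The geometry of inclined plates enters through
\begin{equation}\label{geom}
\alpha=\frac{\varphi}{\pi},\qquad
\mu=\frac1{1-\alpha},\qquad \mu'=\frac1\alpha,\qquad
b=\frac{a\,\alpha^\alpha(1-\alpha)^{1-\alpha}}{\sin\varphi},\qquad
h_\varphi=\frac{1}{24\alpha(1-\alpha)}+\frac1{48}.
\end{equation}
For the Dirichlet scalar, we find
\begin{equation}\label{sumD}
\Delta\E^{\rD}=-\frac{\pi h_\varphi}{6}T^2
+\frac{\zeta(3)\,aT^3}{4\pi\sin\varphi}
-\sum_{\nu=\mu,\mu'}\frac{\nu^2(\nu-1)}{2\pi}\,
\zeta(2\nu+2)\,b^{2\nu}T^{2\nu+2}+O\big(T^{(4+2\mu)-}\big).
\end{equation}
The $T^3$ term is that of \cite{WG}, and the $T^2$ term replaces their
numerical coefficient. The next exponent, $2+2\mu$, increases continuously
from $4$ to $6$ with $\varphi$.

For the electromagnetic field the $T^3$ terms cancel, but a larger
contribution remains:
\begin{equation}\label{sumEM}
\Delta F^{\EM}=-\frac{\pi T^2}{12\,a\,L^2}\left[1+O(L^{-2})\right],
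\qquad L=\ln\frac1{bT}-\frac{\zeta'(2)}{\zeta(2)} .
\end{equation}
Equation~(\ref{EMfull}) below resums all inverse powers of $L$.

For the 1si configuration, the edge energy at zero temperature is
\begin{equation}\label{sumE0}
a^2\,\E^{\rD/\rN}_{\edge}(0)=\mp\frac{\zeta(3)}{128\pi}
-\frac{\pi}{256}\left[\frac{73}{270}+\frac83\,\zeta'(-1)
+\frac{80}{3}\,\zeta'(-3)\right].
\end{equation}
Upper signs always refer to Dirichlet and lower signs to Neumann conditions.
The values are $-0.002654$ (D), $0.003325$ (N) and, for their sum, $0.000671$
(EM). The thermal edge forces are
\begin{align}
\Delta F^{\rD}_{\edge}&=\frac{\pi}{45}\,aT^4
\left[\ln\frac{aT}{\pi}+1+\frac{\zeta'(4)}{\zeta(4)}\right]+O(T^{6-}),
\label{sumFD}\\
\Delta F^{\EM}_{\edge}&=-\frac{\zeta(3)}{2\pi^2}\,T^3
\left[\ln\frac{aT}{4\pi}+2+\frac{\zeta'(3)}{\zeta(3)}\right]+O(T^4\ln T).
\label{sumFEM}
\end{align}

\section{Heat-kernel approach to the Casimir effect}\label{sec:form}

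Our configurations are invariant along $n=D-2$ directions, including Euclidean
time. We take $D\ge4$. In the two-dimensional cross section, let $p_0$, $p_1$,
$p_2$ and $p_{12}$ be the kernels of $e^{t\Delta}$ with no plate, the infinite
plate, the semi-infinite plate and both plates. Fields have finite energy near
the edge. Then
\begin{equation}\label{def}
\E(T)=-\frac12\int_0^\infty\frac{\dd t}{t}\,\frac{Q(t)}{(4\pi t)^{n/2}}
\sum_{j\in\mathbb Z}e^{-j^2/(4tT^2)},\qquad
Q(t)=\int\dd^2r\,[p_{12}-p_1-p_2+p_0](t;\mathbf r,\mathbf r).
\end{equation}
For Dirichlet plates, $Q$ measures the closed worldlines that meet both
plates, and Eq.~(\ref{def}) is the formula used in \cite{WG}. For perfect
conductors in $D=4$, translation invariance along the edge gives
$\E^{\EM}=\E^\rD+\E^\rN$ \cite{Graham}.

We use the standard locality of the heat kernel: inserting a plate changes its
diagonal at a distance $d$ from that plate by $O(t^{-1}e^{-cd^2/t})$. For
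$\varphi>0$, the integral defining $Q$ therefore converges absolutely.
Moreover, $Q$ is bounded and vanishes faster than any power as $t\to0$.

It is convenient to work with
\begin{equation}\label{fdef}
f(\kappa)=-\int_0^\infty\frac{\dd t}{t}\,e^{-\kappa^2t}Q(t),\qquad
\partial_{\kappa^2}f=\Tr(G_{12}-G_1-G_2+G_0).
\end{equation}
Here $G=(-\Delta+\kappa^2)^{-1}$, and $\Tr$ is the integral of the diagonal.
The function $f$ depends on $\kappa$ and $a$ only through $\kappa a$. It is
analytic in the sector $|\arg\kappa|<\pi/4$, and it decays rapidly with all
its derivatives as $\kappa\to\infty$. Let $\hat f(\tau)$ be the Fourier
transform of $f(|\boldsymbol\kappa|)$ on $\mathbb R^n$, with measure
$\dd^n\kappa/(2\pi)^n$. Equation~(\ref{def}) becomes
\begin{equation}\label{wind}
\E(0)=\tfrac12\hat f(0),\qquad \Delta\E(T)=\sum_{j\ge1}\hat f(j/T).
\end{equation}

As noted in \cite{KK}, low temperatures probe the terms of $f$ that are not
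analytic in $\kappa^2$. Define
\begin{equation}
P_m=\pi^{-m/2}\,\Gamma(m/2)\,\zeta(m)\,T^m ,
\end{equation}
the pressure of a free massless scalar in $m$ spacetime dimensions. The
Fourier transform of a power, summed over $j$, gives the contributions to
$\Delta\E$:
\begin{equation}\label{rule}
\kappa^p\mapsto\frac{(2\sqrt\pi)^p}{\Gamma(-p/2)}\,P_{n+p},\qquad
\ln\kappa\mapsto-\tfrac12P_n,\qquad \kappa\mapsto-P_{n+1}.
\end{equation}
Polynomials in $\kappa^2$ do not contribute. The first rule may be
differentiated or integrated with respect to $p$.

To control remainders, let $g$ be a combination of such terms, and suppose
that $f-g=O(\kappa^q)$ as $\kappa\to0$ in the sector, with $q>0$. Cauchy's
inequalities give $\partial_\kappa^l(f-g)=O(\kappa^{q-l})$ on the real axis.
Decompose $f-g$ smoothly into a piece supported in $\kappa\gtrsim1$ and pieces
supported in shells $\kappa\sim2^{-i}$. By integration by parts, the transform
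of the first piece decays faster than any power of $\tau$. That of the $i$th
shell is at most $C_N2^{-i(n+q)}\min\{1,(2^{-i}\tau)^{-N}\}$ for every $N$.
The sum is $O(\tau^{-n-q})$, so that
\begin{equation}\label{rem}
O(\kappa^q)\mapsto O(T^{n+q}).
\end{equation}
The same bounds apply to $a\partial_af=\kappa\partial_\kappa f$. All our
expansions may therefore be differentiated with respect to $a$.

\section{Casimir effect at zero temperature}\label{sec:zero}

We first compute $f$, which does not depend on the temperature.

\subsection{Inclined plates}\label{sec:ip}

Choose polar coordinates in which the infinite plate is $\theta=0,\pi$ and the
semi-infinite plate is the ray $\theta=\varphi$, $r\ge R$. Here
$R=a/\sin\varphi$, and we write $X=\kappa R$. We compare this configuration
with the \emph{touching} one, in which the ray extends to the origin. Marking
the latter by a bar, we have
\begin{equation}\label{three}
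\partial_{\kappa^2}f=\int_0^\infty\dd t\,e^{-\kappa^2t}\bar Q(t)
-\Tr(G_2-\bar G_2)+\Tr(G_{12}-\bar G_{12}).
\end{equation}

The first term involves only wedges. For a wedge of opening
$\vartheta\le2\pi$, with Dirichlet or Neumann conditions on both sides, it is
known \cite{Corner} that
\begin{equation}
\int_{r<\rho}\dd^2r\;p(t;\mathbf r,\mathbf r)
=\frac{\vartheta\rho^2}{8\pi t}\mp\frac{\rho}{4\sqrt{\pi t}}
+c(\vartheta)+o(1)\quad(\rho\to\infty),\qquad
c(\vartheta)=\frac{\pi^2-\vartheta^2}{24\pi\vartheta}.
\end{equation}
The area and length terms cancel in $\bar Q$. Hence
$\bar Q=c(\varphi)+c(\pi-\varphi)-c(2\pi)=h_\varphi$, and the first term is
$h_\varphi/\kappa^2$.

For the second term, integrate the diagonal of $\bar G_2-G_0$ over the
direction normal to the ray. The result tends to $0$ far in front of the edge.
Far behind it, the method of images gives the limit $\mp1/(4\kappa)$. The
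kernel $G_2$ is $\bar G_2$ translated by $R$ along the ray, so
$\Tr(G_2-\bar G_2)=\pm R/(4\kappa)$. The first two terms thus contribute
$2h_\varphi\ln X\mp X/2$ to $f$.

For the third term, we cut along the half circle $\mathcal C$ given by $r=R$,
$0<\theta<\pi$, which passes through the edge. A function $g$ on $\mathcal C$
extends to a solution $\Pi g$ of $(-\Delta+\kappa^2)u=0$ on both sides. Its
energy defines an operator $\Lambda$ on $L^2(0,\pi)$,
\begin{equation}
\langle g,\Lambda g\rangle
=\int\dd^2r\,\big(|\nabla\Pi g|^2+\kappa^2|\Pi g|^2\big).
\end{equation}
Every field of finite energy is the energy-orthogonal sum of such an extension
and a field vanishing on $\mathcal C$. Hence
$G_{12}=G^{\mathcal C}_{12}+\Pi\Lambda^{-1}\Pi^\dagger$, where
$G_{12}^{\mathcal C}$ obeys an additional Dirichlet condition on $\mathcal C$.
Since $\Pi g$ minimizes the energy,
$\partial_{\kappa^2}\Lambda=\Pi^\dagger\Pi$. It follows that
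\begin{equation}\label{glue}
\Tr(G_{12}-G_{12}^{\mathcal C})=\Tr\,\Lambda^{-1}\partial_{\kappa^2}\Lambda ,
\end{equation}
and likewise for the touching configuration.

Variables separate on each side of $\mathcal C$. Let $d_m$ be the normalized
angular modes of the half disk, of integer order $m$. Let $e_\nu$ be those of
the two outer wedges. Their orders are $\nu=j\mu$ in the wedge of opening
$\pi-\varphi$ and $\nu=j\mu'$ in the wedge of opening $\varphi$. The integers
$m$ and $j$ start at $1$ for Dirichlet and at $0$ for Neumann plates. Sums
over $\nu$ run over both wedges. We obtain
\begin{gather}
\Lambda=\sum_m(m+\epsilon_m)|d_m\rangle\langle d_m|
+\sum_\nu(\nu+\delta_\nu)|e_\nu\rangle\langle e_\nu|,\label{Lam}\\
\epsilon_\nu=\frac{XI_{\nu+1}(X)}{I_\nu(X)}
=\frac{X^2}{2(\nu+1)+\epsilon_{\nu+1}},\qquad
\delta_\nu=\frac{XK_{\nu-1}(X)}{K_\nu(X)}
=\frac{X^2}{2(\nu-1)+\delta_{\nu-1}}.\label{rec}
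\end{gather}
In the touching configuration, $\bar\Lambda$ is diagonal in the $e_\nu$, with
eigenvalues $2\nu+\epsilon_\nu+\delta_\nu=1/(I_\nu K_\nu)$.

The numbers $\nu+\epsilon_\nu$ and $\nu+\delta_\nu$ are radial energy
integrals whose gradient part is at least $\nu$. Thus
$\operatorname{Re}\epsilon_\nu\ge0$ and $\operatorname{Re}\delta_\nu\ge0$ for
$\nu\ge0$ and $|\arg X|<\pi/4$. The recurrences then give
\begin{equation}\label{bounds}
|\epsilon_\nu|\le\frac{|X|^2}{2(\nu+1)},\qquad
|\delta_\nu|\le\frac{|X|^2}{2(\nu-1)}\quad(\nu>1).
\end{equation}
All nonzero outer orders satisfy $\nu\ge\mu>1$.

Let $\tilde\Lambda$ be the part of Eq.~(\ref{Lam}) with $m,\nu>0$. For Neumann
plates, we restrict it to functions orthogonal to the constant. Let
$\Lambda_0$ be its value at $X=0$, and set
$M=\Lambda_0^{-1/2}(\tilde\Lambda-\Lambda_0)\Lambda_0^{-1/2}$. The operator
$\Lambda_0$ dominates each of its terms, so
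$\langle d_m,\Lambda_0^{-1}d_m\rangle\le1/m$ and
$\langle e_\nu,\Lambda_0^{-1}e_\nu\rangle\le1/\nu$. By Eq.~(\ref{bounds}), $M$
has trace norm $O(X^2)$. The function
\begin{equation}\label{Phi}
\Phi(X)=\ln\det(1+M)
-\sum_{\nu>0}\ln\Big(1+\frac{\epsilon_\nu+\delta_\nu}{2\nu}\Big)
\end{equation}
is therefore well defined and $O(X^2)$. For Dirichlet plates,
$\partial_{\kappa^2}\Phi$ is the difference between Eq.~(\ref{glue}) and its
touching counterpart.

For Neumann plates, the two outer modes with $\nu=0$ span the constant $d_0$
and a normalized step function $\chi$ of zero mean. The constant is an
eigenvector of both $\Lambda$ and $\bar\Lambda$ with the same eigenvalue, so
it drops out. On its complement,
$\Lambda=\tilde\Lambda+\delta_0|\chi\rangle\langle\chi|$, while
$\bar\Lambda\chi=\chi/(I_0K_0)$. The ratio of determinants thus acquires the
factor $I_0K_0\,(1+\delta_0\langle\chi,\tilde\Lambda^{-1}\chi\rangle)$.

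It remains to consider $\Tr(G^{\mathcal C}_{12}-\bar G^{\mathcal C}_{12})$.
The regions outside the half disk are identical in the two configurations and
cancel. What is left is the Laplace transform of the heat trace of a half disk
minus those of two sectors. This difference is $O(t^{-1/2})$ at small $t$,
because the areas agree. It decays exponentially at large $t$, because of the
Dirichlet condition on $\mathcal C$. Its contribution to $f$ is therefore a
function $A(X^2)$ analytic at $X^2=0$, in which we include the integration
constant. Altogether,
\begin{align}
f^\rD&=2h_\varphi\ln X-\frac X2+A^\rD(X^2)+\Phi^\rD(X),\label{fD}\\
f^\rN&=2h_\varphi\ln X+\frac X2+A^\rN(X^2)+\Phi^\rN(X)
+\ln\Big\{I_0(X)\big[K_0(X)
+XK_1(X)\langle\chi,\tilde\Lambda^{-1}\chi\rangle\big]\Big\}.\label{fN}
\end{align}

\subsection{Inclined plates, zero-frequency limit}

We will need three matrix elements of $\Lambda_0^{-1}$. Consider the
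Schwarz--Christoffel map
\begin{equation}\label{SC}
re^{i\theta}=b\,(w-1)\,w^{\alpha-1},\qquad \operatorname{Im}w>0 .
\end{equation}
The positive $w$ axis is mapped to the infinite plate. The negative axis is
mapped to the two sides of the ray $\theta=\varphi$. On it, $r$ is smallest at
$w=-(1-\alpha)/\alpha$, where $r=b\,\alpha^{-\alpha}(1-\alpha)^{\alpha-1}=R$.
The image is therefore our domain, with $b$ as in Eq.~(\ref{geom}).

The limit $w\to\infty$ is the far end of the wedge of opening $\varphi$. Put
$\nu=\mu'$ and $\xi=(re^{i\theta}/b)^\nu=w(1-1/w)^\nu$. Inversion gives
$w=\xi+\nu-\nu(\nu-1)/(2\xi)+O(\xi^{-2})$, so that in this wedge
\begin{equation}\label{Imw}
\operatorname{Im}w=\Big[\Big(\frac rb\Big)^\nu
+\frac{\nu(\nu-1)}2\Big(\frac br\Big)^\nu\Big]\sin\nu\theta
+\text{higher decaying modes}.
\end{equation}
The function $\operatorname{Im}w$ is harmonic, vanishes on the plates, has
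finite energy near the edge and decays in the other wedge. Normalize it so
that its growing part is $(r/R)^\nu e_\nu$, and let $g$ be its restriction to
$\mathcal C$. For $r>R$ it equals $[(r/R)^\nu-(R/r)^\nu]e_\nu+\Pi g$.
Continuity of the radial derivative gives $\Lambda_0g=2\nu e_\nu$. The
coefficient of $(R/r)^\nu e_\nu$ is $\langle e_\nu,g\rangle-1$. Comparison
with Eq.~(\ref{Imw}) yields, for Dirichlet plates,
\begin{equation}\label{statD}
2\nu\langle e_\nu,\Lambda_0^{-1}e_\nu\rangle-1
=\frac{\nu(\nu-1)}{2}\Big(\frac bR\Big)^{2\nu},\qquad \nu=\mu,\mu'.
\end{equation}
Here $e_\nu$ is the lowest mode of the respective wedge. The case $\nu=\mu$
follows from the reflection $\alpha\to1-\alpha$, which leaves $b$ unchanged.

For Neumann plates, we use the harmonic function $\ln|w|$. Up to decaying
terms, it equals $\alpha^{-1}\ln(r/b)$ in the wedge of opening $\varphi$ and
$-(1-\alpha)^{-1}\ln(r/b)$ in the other. This angular profile has zero mean,
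so a multiple of $\ln|w|$ behaves as $\chi\ln(r/b)$. Let $g$ be the
restriction of that multiple to $\mathcal C$. Then $g$ is orthogonal to the
constant, and $\langle\chi,g\rangle=\ln(R/b)$. For $r>R$ the function equals
$\chi\ln(r/R)+\Pi g$, and matching derivatives gives $\Lambda_0g=\chi$. Hence
\begin{equation}\label{statN}
\langle\chi,\Lambda_0^{-1}\chi\rangle=\ln(R/b).
\end{equation}

\subsection{Semi-infinite plate parallel to an infinite plate}

Let the infinite plate be $x=-a$, and let the semi-infinite plate be $x=0$,
$z>0$. We restrict the trace in Eq.~(\ref{fdef}) to $z<Z$, subtract $Z$ times
the parallel-plate density and let $Z\to\infty$. This defines $f_{\edge}$, and
through Eq.~(\ref{wind}) the edge energy of \cite{GK,WG}.

We insert the semi-infinite plate into the background $G_B$, where $B=0$ is
empty space and $B=1$ contains the infinite plate. Fourier transform in $z$
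and put $\omega=\sqrt{k^2+\kappa^2}$. Let $v_B(k,x)$ be $G_B(k;x,0)$ for
Dirichlet plates and $\partial_{x'}G_B(k;x,x')|_{x'=0}$ for Neumann plates.
Imposing the boundary condition by a single or a double layer gives
\begin{equation}
G_{B2}-G_B=\mp\,v_B\,(\Theta\sigma_B\Theta)^{-1}v_B^\dagger,\qquad
\sigma_B(k)=\tfrac12\,\omega^{\mp1}\big(1-Be^{-2a\omega}\big).
\end{equation}
Here $G_{02}=G_2$, and $\Theta$ is the projection on $z>0$. The symbol
$\sigma_B$ is $G_B$ or $-\partial_x\partial_{x'}G_B$, respectively, at
$x=x'=0$. The function $q_B(k,k')=\int\dd x\,v_B(k,x)v_B(k',x)$ is symmetric.
From $\partial_{\kappa^2}G_B=-G_B^2$, we have
$\mp q_B(k,k)=\partial_{\kappa^2}\sigma_B(k)$.

Define
\begin{equation}\label{sdef}
s(z)=\int\frac{\dd k}{2\pi}\,e^{ikz}\ln\big(1-e^{-2a\omega}\big)
=-\frac{2a\kappa}{\pi}\sum_{j\ge1}
\frac{K_1\big(\kappa\sqrt{z^2+4j^2a^2}\big)}{\sqrt{z^2+4j^2a^2}} .
\end{equation}
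Then $\sigma_B(k)=\phi_B(k)\phi_B(-k)$, where
\begin{equation}
\phi_B(k)=2^{-1/2}(\kappa+ik)^{\mp1/2}
\exp\Big[B\int_0^\infty\dd z\,e^{-ikz}s(z)\Big]
\end{equation}
is analytic and nonzero for $\operatorname{Im}k<\kappa$. The inverse of
$\Theta\sigma_B\Theta$ on layers of finite energy is
$\phi_B(k)^{-1}\,\Theta\,\phi_B(-k)^{-1}$ \cite{Noble}. In momentum space,
$\Theta$ has the kernel $1/[i(k-k'-i0)]$. Writing $p$ for the momentum
difference, we obtain
\begin{equation}
\int_{z<Z}\dd^2r\,(G_{B2}-G_B)(\mathbf r,\mathbf r)
=\int\frac{\dd p}{2\pi}\,\frac{e^{ipZ}H_B(p)}{[i(p-i0)]^2},\qquad
H_B(p)=\int\frac{\dd k}{2\pi}\,
\frac{\mp q_B(k+\frac p2,k-\frac p2)}
{\phi_B(\frac p2+k)\,\phi_B(\frac p2-k)} .
\end{equation}
In the strip $|\operatorname{Im}p|\le\kappa$, the integrand of $H_B$ is
analytic. It is bounded by a constant times
$|\omega\omega'|^{-1/2}(|\omega|+|\omega'|)^{-1}$, where $\omega$ and
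$\omega'$ belong to the momenta $k+p/2$ and $k-p/2$. Thus $H_B$ is analytic
and bounded in the strip. Moving the contour upward across the double pole
gives $ZH_B(0)-iH_B'(0)+O(e^{-\kappa Z})$.

The coefficient
$H_B(0)=\int\frac{\dd k}{2\pi}\,\partial_{\kappa^2}\ln\sigma_B$ reproduces the
parallel-plate density in the difference $H_1(0)-H_0(0)$. The numerator does
not contribute to $H'_B(0)$, because $q_B$ is symmetric. Since $\sigma_B$ is
even, Parseval's identity gives
\begin{equation}\label{Hp}
-iH_B'(0)=\int\frac{\dd k}{2\pi}\,(\partial_{\kappa^2}\ln\sigma_B)\,
i\partial_k\ln\phi_B=\int_0^\infty\dd z\,z\,s_B\,\partial_{\kappa^2}s_B,
\qquad s_B(z)=\pm\frac{e^{-\kappa z}}{2z}+Bs(z).
\end{equation}
For $B=0$ this is $-1/(16\kappa^2)=c(2\pi)/\kappa^2$, the correct value for an
isolated edge. We subtract this case from the case $B=1$ and integrate over
$\kappa^2$ with $f_{\edge}(\infty)=0$. The result is
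\begin{gather}
f^{\rD/\rN}_{\edge}=\frac12\int_0^\infty\dd z\,z\,(s_1^2-s_0^2)
=f_{\rm e}\pm f_{\rm o},\label{fedge}\\
f_{\rm e}=\frac12\int_0^\infty\dd z\,z\,s(z)^2,\qquad
f_{\rm o}=\frac12\int_0^\infty\dd z\,e^{-\kappa z}s(z)
=\frac1{4\pi}\int_{-\infty}^\infty\frac{\dd u}{\cosh u}
\ln\big(1-e^{-2\kappa a\cosh u}\big).\notag
\end{gather}
Together with Eq.~(\ref{wind}), this solves the edge problem at every
temperature.

\subsection{Edge energy}

Expanding the logarithm in $f_{\rm o}$ gives its Mellin transform,
\begin{equation}\label{Mellin}
\int_0^\infty\dd\kappa\,\kappa^{p-1}f_{\rm o}
=-\frac{\Gamma(p)\,\zeta(p+1)\,\Gamma(\frac{p+1}2)}
{4\sqrt\pi\,\Gamma(\frac p2+1)\,(2a)^p},\qquad \operatorname{Re}p>0 .
\end{equation}
Its value at $p=n$ determines the contribution of $f_{\rm o}$ to $\E(0)$.

By Parseval's identity, $f_{\rm e}$ contributes
$\frac18\int\dd^{D-1}r\,|z|\,S(r)^2$. Here $S$ is the Fourier transform of
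$\ln(1-e^{-2a\omega})$ in all $D-1$ directions along the plates. It is a sum
of Poisson kernels,
\begin{equation}
S(r)=-\frac{2a\,\Gamma(D/2)}{\pi^{D/2}}\sum_{j\ge1}(r^2+4j^2a^2)^{-D/2}.
\end{equation}
The integral of $|z|/r$ over the unit sphere is $2\pi^{D/2-1}/\Gamma(D/2)$.
Hence
\begin{gather}
\E_{\edge}^{\rD/\rN}(0)=\frac{1}{\pi^{D/2}(2a)^{D-2}}
\left[\mp\frac{\Gamma(\frac{D-1}2)^2\,\zeta(D-1)}{8\,\Gamma(D/2)}
+\frac{\Gamma(D/2)}{4\pi}\,J_D\right],\label{E0}\\
J_D=\int_0^\infty\dd u\,u^{D-1}\Big[\sum_{j\ge1}(u^2+j^2)^{-D/2}\Big]^2 .
\notag
\end{gather}
These integrals converge for $D>2$. We evaluate $J_4$ in
Appendix~\ref{app:J}, which gives Eq.~(\ref{sumE0}).

The terms of Eq.~(\ref{sdef}) count reflections, and this allows an analytic
check. The first electromagnetic contribution arises at two reflections, from
$j=1$ in both factors of $J_4$. It equals $1/(96\pi^3a^2)$. This is precisely
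the constant term, as $\varphi\to0$, of the two-reflection formula of
\cite{Sharp}.

Our Dirichlet value $-0.002654$ is close to the worldline value of about
$-0.0026$ \cite{GK,WG}. Extrapolation in the angle gave $-0.0025$ (D) and
$0.0034$ (N) \cite{Graham}. The deviations are small for each polarization,
but they matter for the sum. Our electromagnetic value $0.000671$ is about one
quarter below the estimates $0.0009$ of \cite{Graham} and $0.00092$ of
\cite{Blose}. Both estimates assume a form for the corrections at finite angle
or finite width, whereas Eq.~(\ref{E0}) involves no extrapolation.

\section{Finite temperature}\label{sec:T}

\subsection{Inclined plates, Dirichlet scalar}

We need the leading nonanalytic terms of $\Phi^\rD$. Iterating
Eq.~(\ref{rec}) shows that all $\epsilon_\nu$, and all $\delta_\nu$ with
$\nu\ge4$, have the form $c_1X^2+c_2X^4+O(X^6/\nu)$. This holds uniformly in
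$\nu$, with $c_1,c_2=O(1/\nu)$. For each fixed $\nu>1$, the series of $K_\nu$
gives
\begin{equation}
\delta_\nu=(\text{polynomial in }X^2)-\frac{2\nu}{\Gamma(\nu)}\Psi_\nu(X)
+O\big(X^{(2\nu+2)-}\big),\qquad
\Psi_\nu(X)=\Gamma(-\nu)\Big(\frac X2\Big)^{2\nu}.
\end{equation}
For integer $\nu$, $\Psi_\nu$ is to be read as
$2(-1)^{\nu+1}(X/2)^{2\nu}\ln X/\nu!$. In both cases, Eq.~(\ref{rule}) gives
$\Psi_\nu(\kappa R)\mapsto(\pi R^2)^\nu P_{n+2\nu}$.

Recall that $1<\mu\le2$. In trace norm, $M=X^2M_1+O(X^{2\mu-})$, with $M_1$
independent of $X$. The quadratic and higher terms of the logarithms in
Eq.~(\ref{Phi}) therefore give a multiple of $X^4$ and an error
$O(X^{(2\mu+2)-})$. In the linear terms, the $\epsilon_\nu$ contribute a
polynomial in $X^2$ up to $O(X^6)$, and the $\delta_\nu$ contribute
\begin{equation}
\sum_\nu\delta_\nu\Big[\langle e_\nu,\Lambda_0^{-1}e_\nu\rangle
-\frac1{2\nu}\Big].
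\end{equation}
Apart from the lowest mode of each wedge, all orders satisfy
$\nu\ge2\mu>\mu+1$. Their nonanalytic parts lie within the error. With
Eq.~(\ref{statD}), we conclude that
\begin{equation}
\Phi^\rD=(\text{polynomial in }X^2)
-\sum_{\nu=\mu,\mu'}\frac{\nu(\nu-1)}{2\Gamma(\nu)}
\Big(\frac bR\Big)^{2\nu}\Psi_\nu(X)+O\big(X^{(2\mu+2)-}\big).
\end{equation}
Equations (\ref{fD}), (\ref{rule}) and (\ref{rem}) now yield
\begin{equation}\label{mainD}
\Delta\E^\rD=-h_\varphi P_{D-2}+\frac{a\,P_{D-1}}{2\sin\varphi}
-\sum_{\nu=\mu,\mu'}\frac{\nu(\nu-1)}{2\Gamma(\nu)}\,
(\pi b^2)^\nu P_{D-2+2\nu}+O\big(T^{(D+2\mu)-}\big).
\end{equation}
The $\mu'$ term exceeds the error only if $\mu'<\mu+1$.

The exponent has a simple origin. A long wave in the wider wedge reaches the
gap with an amplitude proportional to $(\kappa b)^\mu$, and the shift of its
energy is quadratic in this amplitude. Noninteger exponents are thus a generic
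feature of inclined plates.

For perpendicular plates, $\mu=\mu'=2$ and $b=a/2$. In $D=4$, the third term
of Eq.~(\ref{mainD}) is then $-\pi^5a^4T^6/3780$. This is about $27\%$ larger
in magnitude than the first-order value $-16\pi\zeta(3)a^4T^6/945$ of
\cite{KK}.

The first term evaluates the worldline average called $c_{\varphi,T_0}$ in
\cite{WG}:
\begin{equation}
c_{\varphi,T_0}=4\pi h_\varphi\sin\varphi
=\pi\sin\varphi\left[\frac{\pi^2}{6\varphi(\pi-\varphi)}+\frac1{12}\right].
\end{equation}
The $T^{D-2}$ torque of that work is the $\varphi$ derivative of this first
term, namely
\begin{equation}
-h_\varphi'P_{D-2}
=\frac{\pi^2(\pi-2\varphi)}{24\,\varphi^2(\pi-\varphi)^2}\,P_{D-2}.
\end{equation}
For $D=4$ and $\varphi=\pi/2-\delta\varphi$, the coefficient of
$T^2\delta\varphi$ is $2/(9\pi)\approx0.0707$. The estimate in \cite{WG} is
$0.0716$.

\subsection{Inclined plates, Neumann scalar and electromagnetic field}

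Since $M=O(X^2)$, Eq.~(\ref{statN}) gives
$\langle\chi,\tilde\Lambda^{-1}\chi\rangle=\ln(R/b)+O(X^2)$. Inserting the
expansions of $I_0$, $K_0$ and $K_1$ into Eq.~(\ref{fN}), we find
\begin{equation}\label{fNsmall}
f^\rN=2h_\varphi\ln X+\frac X2+\ln\ell+\text{const}+O(X^2),\qquad
\ell=\ln\frac{2e^{-\gamma}}{\kappa b}.
\end{equation}
The term $\ln\ell$ reflects a fact known since Rayleigh \cite{Rayleigh}: the
amplitude transmitted by a narrow Neumann slit is only logarithmically small.
At $\varphi=\pi/2$, the scattering kernels of \cite{Sharp} are the even and
odd parts of a kernel associated with the Painlev\'e III equation, where such
a logarithm is also familiar \cite{PIII}.

To apply Eq.~(\ref{rule}), we write $\ln\ell$ as a superposition of powers of
$\kappa$:
\begin{equation}
\ln\ell=\int_0^\infty\frac{\dd p}{p}\,\big(e^{-p}-e^{-p\ell}\big)
=\text{const}+\int_0^2\frac{\dd p}{p}
\Big[1-\Big(\frac{e^\gamma\kappa b}{2}\Big)^p\Big]+O(\kappa^2).
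\end{equation}
This gives
\begin{equation}\label{mainN}
\Delta\E^\rN=-h_\varphi P_{D-2}
+\frac12\int_0^2\dd p\,\frac{(\sqrt\pi\,e^\gamma b)^p}{\Gamma(1-p/2)}\,
P_{D-2+p}-\frac{a\,P_{D-1}}{2\sin\varphi}+O(T^D).
\end{equation}
At low temperature, the integral is dominated by $p\sim1/|\ln(aT)|$. It
depends on the distance through $b\propto a$, and so it gives the leading
force,
\begin{equation}
\Delta F^\rN\sim-\frac{P_{D-2}}{2a\ln^2(aT)}\qquad(T\to0).
\end{equation}
This force is attractive, and its leading coefficient does not depend on
$\varphi$.

In $D=4$, we add Eqs.~(\ref{mainD}) and (\ref{mainN}) and differentiate with
respect to $a$:
\begin{equation}\label{EMfull}
\Delta F^{\EM}=-\frac{T^2}{2\pi a}\int_0^2\dd p\;p\,
\frac{\Gamma(1+p/2)}{\Gamma(1-p/2)}\,\zeta(2+p)\,(e^\gamma bT)^p+O(T^4).
\end{equation}
The integrand is $\zeta(2)\,p\,e^{-pL}[1+O(p^2)]$, which proves
Eq.~(\ref{sumEM}).

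The one-reflection approximation \cite{MG} therefore does not capture the
low-temperature limit. For $\varphi>0$, its scalar $T^3\ln T$ terms are absent
from the exact results. Its electromagnetic force is too small by a factor of
order $(aT)^2\ln^2(aT)$.

\subsection{Semi-infinite plate parallel to an infinite plate}

Put $l=\ln(e^\gamma\kappa a/2\pi)$. In Appendix~\ref{app:edge} we show that,
up to polynomials in $\kappa^2$,
\begin{align}
f^\rD_{\edge}&=\frac18\ln\kappa a-\frac{(\kappa a)^2}{4\pi^2}\,(l^2-l)
+O(\kappa^{4-}),\label{smallD}\\
f_{\rm o}&=\frac14\ln\kappa a+\frac{\kappa a}{2\pi}\,(l-1)+O(\kappa^3).
\label{smallo}
\end{align}
Let $\psi=\Gamma'/\Gamma$, and define
\begin{equation}
\lambda_m=\ln\frac{aT}\pi+\frac{\gamma+\psi(m/2)}2
+\frac{\zeta'(m)}{\zeta(m)} .
\end{equation}
Differentiating Eq.~(\ref{rule}) at $p=1$ and at $p=2$ gives
\begin{equation}
\kappa(l-1)\mapsto-P_{D-1}(\lambda_{D-1}-\ln2),\qquad
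\kappa^2(l^2-l)\mapsto4\pi P_D\lambda_D .
\end{equation}
With $f^\rN_{\edge}=f^\rD_{\edge}-2f_{\rm o}$, we obtain
\begin{align}
\Delta\E^\rD_{\edge}&=-\frac1{16}P_{D-2}-\frac{a^2}\pi P_D\lambda_D
+O\big(T^{(D+2)-}\big),\label{edgeD}\\
\Delta\E^\rN_{\edge}&=\frac3{16}P_{D-2}
+\frac a\pi P_{D-1}(\lambda_{D-1}-\ln2)-\frac{a^2}\pi P_D\lambda_D
+O\big(T^{D+1}\big).\label{edgeN}
\end{align}
Equations (\ref{sumFD}) and (\ref{sumFEM}) follow by differentiation.
Appendix~\ref{app:limit} recovers both terms of Eq.~(\ref{edgeD}) from the
inclined-plates result, which was derived by a different method.

Equation~(\ref{edgeD}) confirms the form $T^4\ln T$ found perturbatively in
\cite{KK} and extends it to all $D\ge4$. It fixes the coefficient and the
scale of the logarithm exactly. It also explains the fractional power fitted
in \cite{WG}. The leading term of Eq.~(\ref{sumFD}) has the local exponent
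\begin{equation}
\frac{\dd\ln|\Delta F|}{\dd\ln T}=4-\frac{1}{\ln(1/aT)+0.208\ldots},
\end{equation}
which is $3.73$ at $aT=0.03$ and approaches $4$ very slowly. At $aT=0.1$, this
leading term and the two-term fit of \cite{WG} both give
$a^3\Delta F\approx-1.75\times10^{-5}$.

The Neumann and electromagnetic edge forces are stronger than the Dirichlet
one by a power of $T$. Their leading thermal part is repulsive.

At high temperature, Poisson summation of Eq.~(\ref{wind}) leaves the zeroth
Matsubara frequency, up to exponentially small terms. The edge free energy is
then $T$ times Eq.~(\ref{E0}) with $D$ replaced by $D-1$. For $D=4$,
\begin{equation}
\E^{\rD/\rN}_{\edge}(T)\sim
\frac Ta\left[\mp\frac1{48}+\frac{J_3}{16\pi^2}\right]\qquad(aT\to\infty).
\end{equation}

\section{Conclusions}\label{sec:concl}

We have answered both questions left open in \cite{WG}. The Dirichlet edge
force follows a logarithmic law, which we have determined exactly, and the
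boundary condition does change the exponents. For inclined plates, the leading
thermal force is of order $T^{D-1}$ in the Dirichlet case and
$T^{D-2}/\ln^2T$ in the Neumann case. For the edge of parallel plates, it is
of order $T^D\ln T$ and $T^{D-1}\ln T$, respectively. Perfect conductors
follow the Neumann laws. True noninteger exponents occur for inclined plates,
where they are set by the angle.

The absence of a spectral gap thus does not determine the thermal exponent by
itself. It also matters how strongly long waves pass through the opening
between the bodies.

Our results concern ideal, infinitely extended plates. The expansions for
inclined plates hold at fixed $\varphi$ for $aT\ll\sin\varphi$, and we have
not analyzed the crossover at $aT\sim\varphi\ll1$. We have also not found a
closed form for the zero-temperature energy at general $\varphi$. For
experiments, the next step is to determine how finite size and finite
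conductivity cut off the logarithm in Eq.~(\ref{sumEM}).

\appendix

\section{Evaluation of $J_4$}\label{app:J}

Put $y=\pi u$ and $W(y)=y\coth y+y^2\operatorname{csch}^2y-2$. Then
$\sum_{j\ge1}(u^2+j^2)^{-2}=\pi^4W/(4y^4)$, so that
\begin{equation}
J_4=\frac{\pi^4}{16}\,\mathcal I,\qquad
\mathcal I=\int_0^\infty\frac{\dd y}{y^5}\,W(y)^2 .
\end{equation}
Expanding the hyperbolic functions gives
\begin{equation}
W^2-(y-2)^2=\sum_{j\ge1}e^{-2jy}
\Big[-8y-12jy^2+8j^2y^3+\tfrac83(j^3-j)y^4\Big].
\end{equation}
For $\operatorname{Re}\eta>4$, the integral of this expression against
$y^{\eta-5}$ is
\begin{equation}\label{cont}
2^{-\eta}\,\Gamma(\eta)\Big[V(\eta)\zeta(\eta-3)-\tfrac83\zeta(\eta-1)\Big],
\end{equation}
where
\begin{equation}
V(\eta)=\frac83+\frac{16}{\eta-1}-\frac{48}{(\eta-1)(\eta-2)}
-\frac{64}{(\eta-1)(\eta-2)(\eta-3)}.
\end{equation}
The continuation of Eq.~(\ref{cont}) to $\eta=0$ is $\mathcal I$. Indeed,
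$W^2=O(y^8)$ at small $y$, and $-\int_0^1y^{\eta-5}(y-2)^2\,\dd y$ continues
to $\int_1^\infty y^{\eta-5}(y-2)^2\,\dd y$ for $\operatorname{Re}\eta<2$.

We have $V(0)=-80/3$, $V'(0)=-292/9$, $\zeta(-3)=1/120$ and $\zeta(-1)=-1/12$.
The bracket in Eq.~(\ref{cont}) thus vanishes at $\eta=0$, and its derivative
gives
\begin{equation}
\mathcal I=-\frac{73}{270}-\frac83\,\zeta'(-1)-\frac{80}3\,\zeta'(-3)
\approx0.027324 .
\end{equation}
The decimal value uses the tabulated constants $\zeta'(-1)\approx-0.16542114$
and $\zeta'(-3)\approx0.00537858$. The contribution to Eq.~(\ref{E0}) is
$J_4/(16\pi^3a^2)=\pi\mathcal I/(256a^2)$.

\section{Edge term at small frequency}\label{app:edge}

The transform (\ref{Mellin}) decays along vertical lines like
$e^{-\pi|\operatorname{Im}p|/2}$ times a power. We may therefore shift the
inversion contour to the left, uniformly for $|\arg\kappa|<\pi/4$. The double
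pole at $p=0$ gives $\frac14\ln4\kappa a$, and the double pole at $p=-1$ gives
$\kappa a(l-1)/(2\pi)$. The point $p=-2$ is regular, and $p=-3$ is a simple
pole. This proves Eq.~(\ref{smallo}).

For Eq.~(\ref{smallD}), choose units with $a=\pi$, so that
$l=\ln(e^\gamma\kappa/2)$. Poisson summation of Eq.~(\ref{sdef}) gives, for
Dirichlet plates,
\begin{equation}
zs_1(z)=\kappa K_1(\kappa z)-\Omega(z),\qquad
\Omega(z)=\sum_{j\ge1}e^{-z\sqrt{j^2+\kappa^2}} .
\end{equation}
We split the integral in Eq.~(\ref{fedge}) at $z=1$ and integrate the $s_0^2$
term exactly:
\begin{equation}\label{split}
2f^\rD_{\edge}=\frac14(\ln2\kappa+\gamma)
+\int_0^1\frac{\dd z}{z}\Big[(zs_1)^2-\frac14\Big]
+\int_1^\infty\frac{\dd z}{z}\big[\Omega^2-2\kappa K_1(\kappa z)\Omega\big]
+\kappa^2\int_\kappa^\infty\frac{\dd u}{u}\,K_1(u)^2 .
\end{equation}

The function $\kappa K_1(\kappa z)-\kappa I_1(\kappa z)\ln\kappa$ is entire in
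$\kappa^2$. It equals $1/z+O(z\ln z)$ at small $z$. For $|\kappa|\le1/2$,
$\Omega$ is analytic in $\kappa^2$, and termwise comparison with $\kappa=0$
gives $\Omega=1/z-1/2+O(z\ln z)$. Thus
\begin{equation}
zs_1=U(z,\kappa^2)+\kappa I_1(\kappa z)\ln\kappa,\qquad
U=\tfrac12+O(z\ln z),
\end{equation}
with $U$ analytic in $\kappa^2$. At large $z$, $\Omega$ decays at least as
fast as $e^{-\sqrt3z/2}$, which outweighs the growth of $I_1(\kappa z)$.

The first two integrals in Eq.~(\ref{split}) are therefore polynomials in
$\ln\kappa$ whose coefficients are analytic in $\kappa^2$. Below order
$\kappa^4$, their only nonanalytic term is
\begin{equation}
\kappa^2\ln\kappa\left[\int_0^1\dd z\Big(\frac1z-\frac1{e^z-1}\Big)
-\int_1^\infty\frac{\dd z}{e^z-1}\right].
\end{equation}
It vanishes, because both integrals equal $-\ln(1-e^{-1})$.

Finally, $K_1(u)^2=u^{-2}+\ln(e^\gamma u/2)-\frac12+O(u^{2-})$. The last term
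of Eq.~(\ref{split}) is therefore a polynomial in $\kappa^2$ plus
$-\frac12\kappa^2(l^2-l)+O(\kappa^{4-})$. Restoring $a$ gives
Eq.~(\ref{smallD}).

\section{Inclined plates, $\varphi\to0$ limit of the coefficients}
\label{app:limit}

As a consistency check, we expand the coefficients of Eq.~(\ref{mainD}) for
small $\alpha$. No result above depends on this step. First,
$h_\varphi=\pi/(24\varphi)+1/16+O(\varphi)$. Next, up to relative errors
$o(\alpha)$,
\begin{gather}
\frac{\mu(\mu-1)}{\Gamma(\mu)}=\alpha\,[1+\alpha(2+\gamma)],\qquad
(\pi b^2)^\mu=\frac{a^2}{\pi\alpha^2}
\Big[1+\alpha\Big(\ln\frac{a^2}\pi-2\Big)\Big],\notag\\
P_{D-2+2\mu}=P_D\Big[1+\alpha\Big(\ln\frac{T^2}{\pi}+\psi(D/2)
+\frac{2\zeta'(D)}{\zeta(D)}\Big)\Big].
\end{gather}
The first two terms of Eq.~(\ref{mainD}) and the $\mu$ term then add up to
\begin{equation}
\frac1\varphi\Big[-\frac\pi{24}P_{D-2}+\frac a2P_{D-1}-\frac{a^2}2P_D\Big]
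-\frac1{16}P_{D-2}-\frac{a^2}{\pi}P_D\lambda_D+o(1).
\end{equation}
Applying $-\partial_a$ to the bracket gives $-\frac12P_{D-1}+aP_D$. This is
the low-temperature free energy per area of parallel plates \cite{WG}, as
expected for a slowly widening gap. The finite part reproduces
Eq.~(\ref{edgeD}), including the constant inside the logarithm.

\end{document}
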